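# Exact overlaps and the Hausdorff dimension of the fractal curves of $r$-adic processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Hausdorff dimension of every self-similar subset of the line, and of every self-similar subset of the plane whose maps preserve no common direction, is shown to be given by the growth of the semigroup that generates it. Exact overlaps are allowed. For the hydrodynamic modes of the dyadic multi-baker map, the customary dimension formula fails on a countable set of wavenumbers dense in $(0,\pi/4)$, yet holds at every wavenumber of a finite ring at which the curve is defined. Its error is exponentially small in the hydrodynamic limit.

---

The curves defined by de Rham's functional equations [2] entered statistical physics through the work of Tasaki and collaborators on the eigenstates of piecewise linear maps [3]. They represent the hydrodynamic modes of multi-baker maps, and their dimension relates the diffusion coefficient to the Lyapunov exponent [4]. Dorfman and Gilbert [1] placed the Lévy, von Koch and Heighway curves in this framework. They identified the Hausdorff dimension of de Rham's curves with their similarity dimension, or with 2 when the latter is larger.

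That identification is classical under the open set condition [5], but many of these curves cross themselves. Hochman [6] proved it for irreducible systems with algebraic coefficients and no exact overlaps. OpenAI [7] and Kittle and Kogler [8] have recently removed the arithmetic assumption on the line, and an extension covering the plane is reported in [8]. Two questions remain: which curves have exact overlaps, and what the dimension of a set with exact overlaps is.

This article answers the second question for all self-similar sets on the line and all irreducible ones in the plane, in equation (2.1). It also shows that the formula of [1] fails on a dense set of parameters (section 1), that it holds for the dyadic modes of every finite ring (section 3), and that the relation between dimension and diffusion survives to all orders in the wavenumber (section 4).

## 1. Exact overlaps of dyadic processes

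Let $\Omega$ be the set of complex $p$ with $|p|<1$ and $|q|<1$, where $q=1-p$. De Rham's function $f_p$ is the continuous solution on $[0,1]$ of $f_p((x+i)/2)=S_i(f_p(x))$, $i=0,1$, with

$$S_0(z)=pz,\qquad S_1(z)=qz+p. \tag{1.1}$$

The mode of wavenumber $k$, $|k|<\pi/3$, is $F_k=f_{p(k)}$, where $p(k)=e^{\imath k}/(2\cos k)$.

More generally, consider a system of similarities

$$S_i(z)=b_i+c_iz^\sharp,\qquad 0<|c_i|<1,\qquad i=0,\dots,r-1, \tag{1.2}$$

where $z^\sharp$ is either $z$ or its conjugate $z^*$, depending on $i$. Let $K=\bigcup_iS_i(K)$ be its attractor, which for (1.1) is the curve $f_p([0,1])$. Write $d_\mathrm H$ for the Hausdorff dimension of $K$, and define $d_\mathrm S$ by $\sum_i|c_i|^{d_\mathrm S}=1$. The formula stated in [1] for the curves $f_p$ is

$$d_\mathrm H=\min\{2,d_\mathrm S\}. \tag{1.3}$$

For these curves, $d_\mathrm S\le2$ exactly on the disc $|p-1/2|\le1/2$.

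For a word $w=w_1\cdots w_n$, write $S_w=S_{w_1}\circ\cdots\circ S_{w_n}$, with coefficients $b_w,c_w$, and let $w|j$ be the prefix of length $j$. An *exact overlap* is an identity $S_v=S_w$ between distinct words of equal length. Among the words of length $n$ that define a given map, keep the lexicographically largest, and let $L_n$ be the set of words kept. Every block of consecutive letters of a kept word is itself kept, since otherwise it could be replaced by a larger block. Put

$$Z_n(s)=\sum_{w\in L_n}|c_w|^s,\qquad \mathcal P(s)=\lim_{n\to\infty}\frac1n\log Z_n(s)=\inf_n\frac1n\log Z_n(s). \tag{1.4}$$

The limit exists by submultiplicativity. The function $\mathcal P$ is continuous and strictly decreasing, and its zero $d_\mathrm G$ is the *growth dimension*. The sets $S_w(K)$, $w\in L_n$, cover $K$, so

$$d_\mathrm H\le d_\mathrm G\le d_\mathrm S. \tag{1.5}$$

The second inequality is strict if and only if there is an exact overlap, since an overlap of length $n$ gives $Z_n(d_\mathrm S)<1$.

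Let $E\subset\Omega$ be the set of parameters at which (1.1) has an exact overlap.

*Every element of $E$ is an algebraic integer.* After cancelling a common suffix, an overlap reads $S_{u0}=S_{u'1}$, with $u,u'$ of length $n-1$. Both sides, evaluated at $0$, are integer polynomials in $p$. The left one has degree at most $n-1$. The right one is $S_{u'}(0)+c_{u'}p$, which has degree $n$ and leading coefficient $\pm1$.

*The set $E$ is dense in $\Omega$. Hence (1.3) fails on a dense subset of the disc $|p-1/2|<1/2$.* For $l,m\ge1$, the words $01^{m+1}0^l$ and $10^{l+1}1^m$ have the same multiplier. They send $0$ to $p(1-q^{m+1})$ and $p+qp^{l+1}(1-q^m)$ respectively, so they define the same map when

$$p^{-l}+q^{-m}=1. \tag{1.6}$$

Equivalently, $h_{lm}(p)=p^lq^{-m}(1-q^m)$ equals $-1$. The functions $h_{lm}$ are holomorphic and do not vanish in $\Omega$. If a disc centred at $p_0$ missed $E$, they would form a normal family there, by Montel's theorem. Let $l,m\to\infty$ in such a way that $|h_{lm}(p_0)|$ stays bounded away from $0$ and $\infty$. At $p_0$,

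$$h_{lm}'/h_{lm}=l/p_0+m/q_0+o(1),$$

which diverges because $1/p_0$ and $1/q_0$ have positive real parts. This contradicts normality.

For an explicit example, take $l=m=2$. Equation (1.6) becomes $1-2pq=(pq)^2$, which holds for $F_k$ when $4\cos^2k=1+\sqrt2$. Then $S_{011100}=S_{100011}$, and

$$d_\mathrm H\le\frac{\log63}{3\log(1+\sqrt2)}<\frac{\log64}{3\log(1+\sqrt2)}=d_\mathrm S<2. \tag{1.7}$$

*The wavenumbers with $p(k)\in E$ are dense in $(0,\pi/3)$. Hence (1.3) fails for $F_k$ on a dense subset of $(0,\pi/4)$.* Here $q=p^*$, so the reflection $M(z)=1-z^*$ satisfies $S_1=MS_0M$. Let $\bar w$ be the word $w$ with zeros and ones exchanged. If $w$ has equally many of each, then $S_w$ and $S_{\bar w}=MS_wM$ have the same multiplier. They therefore coincide as soon as $\operatorname{Re}S_w(1/2)=1/2$.

Fix an open interval $I\subset(0,\pi/3)$, and for $0\le x<1/2$ set $\psi_x(k)=\operatorname{Re}F_k(x)-1/2$. This is continuous in $x$. It is analytic in $k$, since $f_p(x)$ is a locally uniform limit of polynomials in $p$. As $\psi_x(0)=x-1/2\neq0$, it does not vanish identically on $I$. Thus $[0,1/2)$ is covered by two relatively open sets: the $x$ for which $\psi_x$ is somewhere negative on $I$, and those for which it is somewhere positive. The first contains $0$. The second is not empty either, because at $x=1/2-2^{-n-1}$,

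$$F_k(x)=p-pq^n,\qquad \psi_x(k)=-|p|^{n+1}\cos((n-1)k).$$

By connectedness, some $\psi_x$ takes both signs on $I$. Let $u$ be a long prefix of the binary expansion of this $x$, and put $w=u\bar u$. Then $\operatorname{Re}S_w(1/2)-1/2$ also takes both signs on $I$, and so vanishes at some point of $I$.

*There are also infinitely many $p\in\Omega$ with $|p-1/2|>1/2$ and $d_\mathrm H<2$.* The words $01^{3n}0$ and $101^{n-1}01^{2n}$ have the same multiplier. They send $1$ to $1-q(1+pq^{3n})$ and $1-q(q+pq^n)$ respectively, so they define the same map when $q^{3n}-q^n+1=0$. In that case no kept word contains $01^{3n}0$. Splitting words at their zeros shows that $\sum_jZ_j(s)$ converges if

$$|p|^s\sum_{j\ge0,\ j\ne3n}|q|^{js}<1.$$

With $x=|p|^2$ and $y=|q|^2$, it is therefore enough to arrange that

$$0<x+y-1<x(1-y)y^{3n}. \tag{1.8}$$

The first inequality places $p$ outside the disc. The second is the convergence condition at $s=2$, which then persists for some $s<2$.

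Let $\vartheta=e^{-\alpha+\imath\beta}$ be a non-real root of the irreducible polynomial $t^3-t+1$. The real root is less than $-1$, so $\alpha>0$. Moreover $\beta/\pi$ is irrational. Otherwise $\vartheta$ and $\vartheta^*$ would have a common power, and Galois conjugation would force the real root to have modulus $|\vartheta|$.

Put $\beta_l=\beta+2\pi l$. As a polynomial in $l$, $\beta_l^2/(2\alpha)$ has an irrational non-constant coefficient. By Weyl's equidistribution theorem, there are integers $l,n\to\infty$ with

$$\tau:=\beta_l^2/(2\alpha)-n\longrightarrow\alpha e^{-6\alpha}-\alpha/3.$$

Take $q=e^{(-\alpha+\imath\beta_l)/n}$, so that $q^n=\vartheta$. Taylor expansion gives

$$x+y-1=2e^{-\alpha/n}\Big(e^{-\alpha/n}-\cos\frac{\beta_l}n\Big)=\frac{2\alpha(\tau+\alpha/3)}{n^2}+O(n^{-3})\sim\frac{2\alpha^2e^{-6\alpha}}{n^2}.$$

Since $x\sim1-y\sim2\alpha/n$, the right-hand side of (1.8) is asymptotic to $4\alpha^2e^{-6\alpha}/n^2$. Thus $p\in\Omega$ and (1.8) holds far enough along the sequence.

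## 2. Dimension of self-similar sets with exact overlaps

Call the system (1.2) *irreducible* if some $S_w$ has linear part $z\mapsto cz$ with $c\notin\mathbb R$. This amounts to saying that the linear parts preserve no common line. The main result is the following.

*For every irreducible system (1.2), whatever its coefficients and overlaps,*

$$d_\mathrm H=\min\{2,d_\mathrm G\}. \tag{2.1}$$

*For every finite system of contracting similarities of the real line, $d_\mathrm H=\min\{1,d_\mathrm G\}$.*

Zerner [9] identified the Hausdorff and growth dimensions under the weak separation property. The results of [7, 8] allow exact overlaps for self-similar *measures*, whose dimension is expressed by a random-walk entropy, but their corollaries for sets exclude them. The difficulty is that concatenating words of $L_n$ creates new overlaps, so a random walk on $L_n$ can lose entropy. We overcome it by proving the following statement.

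**(A)** *If $0<s<d_\mathrm G$, there is a set $\mathcal W$ of words of equal length whose maps have the form $z\mapsto Az+b_w$, have no exact overlaps, and satisfy $|\mathcal W|\,|A|^s>1$. If the system is irreducible, $A$ can be taken non-real.*

It is combined with a known result.

**(B)** *Suppose that $B$ is finite and that the contractions $z\mapsto Az+b$, $b\in B$, have no exact overlaps. Put $d=\log|B|/\log|A|^{-1}$. Their attractor has dimension $\min\{1,d\}$ if $A$ and $B$ are real, and $\min\{2,d\}$ if $A$ is not real.*

The real case of (B) is in [7, 8]. The non-real case belongs to the extension given in the supplementary material of [8], and a short proof is included in the appendix. The attractor of the subsystem in (A) lies in $K$, so (A), (B) and (1.5) give the main result. It remains to prove (A).

**A product formula.** We use heights on finitely generated fields, in the sense of Moriwaki [10], in an elementary form. Let $\mathbb K$ be the field generated by $\imath$ and by the real and imaginary parts of the $b_i,c_i$. We claim that there is a measure space of absolute values $|\cdot|_v$ on $\mathbb K$ with the following properties. The archimedean ones have finite total measure, $\log|x|_v$ is integrable for each $x\ne0$, and for some $\kappa>0$,

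$$\int\log|x|_v\,dv=0,\qquad \int\log^+|c_w|_v\,dv\ge\kappa n\quad\text{for all words $w$ of length }n. \tag{2.2}$$

Choose a real transcendence basis $x_1,\dots,x_e$ of $\mathbb K$, possibly empty, and put $t_j=(x_j+\imath)/(x_j-\imath)$. The point $t=(t_j)$ lies on the unit torus $\mathbb T^e$, and $\mathbb K$ is a finite extension of $\mathbb F=\mathbb Q(t)$. Take two families of absolute values on $\mathbb F$.

- For $\tau\in\mathbb T^e$ with algebraically independent coordinates, put $|f|_\tau=|f(\tau)|$. This family carries Haar measure.
- For each irreducible element $\varphi$ of $\mathbb Z[t]$ up to sign, prime numbers included, put $|f|_\varphi=\mathfrak m(\varphi)^{-\operatorname{ord}_\varphi f}$. Here $\mathfrak m(\varphi)=\exp\int\log|\varphi(\tau)|\,d\tau\ge1$ is the Mahler measure. This family is ultrametric and carries counting measure.

Unique factorization gives the first identity in (2.2) on $\mathbb F$. Extend each absolute value to an algebraic closure of $\mathbb F$, and replace it by its pull-backs under the $[\mathbb K:\mathbb F]$ embeddings of $\mathbb K$ over $\mathbb F$. In the first family these correspond to the embeddings $\mathbb K\to\mathbb C$ that send $t$ to $\tau$. They are given locally by holomorphic branches of a primitive element, which ensures measurability.

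Integrability follows by bounding $|x|_v$ and $|1/x|_v$ in terms of the coefficients of their minimal polynomials over $\mathbb F$. Summing over the embeddings replaces $x$ by its norm, so the first identity holds on $\mathbb K$.

Finally, the inclusion $\mathbb K\subset\mathbb C$ lies over $\tau=t$. By continuity of its branch, there are $\rho<1$ and a set of $v$ of positive measure on which all $|c_i|_v$ and $|c_i^*|_v$ are at most $\rho$. The negative part of $\log|c_w|_v$ thus has integral at least $\kappa n$. By the first identity, so does the positive part.

**Selection of words.** Let $X$ be the set of infinite sequences all of whose prefixes are kept words. It is compact and shift-invariant. By compactness, for each $m$ there is an $m'$ such that the first $m$ letters of any word in $L_{m+m'}$ begin a sequence of $X$. Every word in $L_{jm+m'}$ therefore consists of $j$ such blocks followed by $m'$ letters. It follows that $\mathcal P(s)$ is the topological pressure of $\omega\mapsto s\log|c_{\omega_1}|$ on $X$. The variational principle for subshifts [11] gives an ergodic measure $\nu$ on $X$ with entropy

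$$h=d_\mathrm G\,\chi,\qquad \chi=-\int\log|c_{\omega_1}|\,d\nu. \tag{2.3}$$

Each letter $i$ of a word $w$ contributes a factor $c_i$ or $c_i^*$ to $c_w$, according to the orientation of the preceding prefix. Let $\mathbf n(w)\in\mathbb Z^{2r}$ count these $2r$ kinds of contribution. This vector determines the linear part of $S_w$. Call a word of length $n$ *$\varepsilon$-straight* if

$$\big\|\mathbf n(w|j)-\tfrac jn\,\mathbf n(w)\big\|_1\le\varepsilon n,\qquad 0\le j\le n.$$

Apply Birkhoff's theorem to the two-point extension of $(X,\nu)$ that records orientation. It shows that $\mathbf n(\omega|n)/n$ converges for almost every $\omega$. Hence, for each $\varepsilon>0$, the word $\omega|n$ is eventually $\varepsilon$-straight.

Fix small $\gamma,\varepsilon>0$. By the Shannon–McMillan–Breiman and Birkhoff theorems, for large $n$ at least $e^{n(h-\gamma)}$ words of $L_n$ are $\varepsilon/2$-straight and satisfy $|c_w|\ge e^{-n(\chi+\gamma)}$. Sort them by $\mathbf n(w)$ and by their last $\lceil2\gamma n\rceil$ letters. There are at most $(n+1)^{2r}r^{\lceil2\gamma n\rceil}$ classes, and we retain the largest.

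Append a common word of bounded length so that the common linear part becomes $z\mapsto Az$, with $A\notin\mathbb R$ in the irreducible case. Call the resulting set $\mathcal W$, and now let $n$ denote the length of its words. For large $n$, these words are $\varepsilon$-straight, have distinct translations $b_w$, and share a suffix of length at least $\gamma n$. Moreover,

$$\log|\mathcal W|\ge n(h-C\gamma),\qquad \log|A|\ge-n(\chi+2\gamma).$$

Here and in the next step, $C$ depends only on the original system. By (2.3), we can fix $\gamma$ so small that $|\mathcal W|\,|A|^s>1$.

**Absence of overlaps.** The common suffix acts like the gap in Lenstra's argument for lacunary polynomials [12]. We have $b_w=\sum_{j<n}c_{w|j}\,b^\sharp_{w_{j+1}}$. The terms that come from the common suffix are the same for all $w\in\mathcal W$, because the total linear parts agree. Any difference $\delta=b_w-b_{w'}$ is therefore a sum of at most $2n$ terms, each with $j\le(1-\gamma)n$.

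Let $\ell(v)$ be the maximum of $\big|\log|x|_v\big|$ over the non-zero numbers $x$ among $b_i,b_i^*,c_i,c_i^*$. Let $a(v)$ be $1$ if $v$ is archimedean and $0$ otherwise. Both functions are integrable. Straightness gives $|c_{w|j}|_v\le|A|_v^{j/n}e^{\varepsilon n\ell(v)}$, and hence

$$|\delta|_v\le R_v\max\{1,|A|_v^{1-\gamma}\},\qquad R_v=(2n)^{a(v)}e^{(\varepsilon n+1)\ell(v)}. \tag{2.4}$$

Suppose that the subsystem has an exact overlap. After cancelling a common prefix, it reads

$$\delta_0=-\sum_{j=1}^mA^j\delta_j,\qquad \delta_0\ne0, \tag{2.5}$$

where each $\delta_j$ satisfies (2.4). There are three cases.

- If $|A|_v\ge1$, then (2.4) gives $|\delta_0/A|_v\le R_v|A|_v^{-\gamma}$.
- If $|A|_v<1$ and $v$ is ultrametric, then (2.5) gives $|\delta_0/A|_v\le R_v$.
- If $|A|_v<1$ and $v$ is archimedean, then $|\delta_0/A|_v\le2R_v$. This follows from (2.5) when $|A|_v\le1/2$, and from (2.4) otherwise.

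In all cases, and independently of $m$,

$$\log|\delta_0/A|_v\le\log R_v+a(v)\log2-\gamma\log^+|A|_v.$$

Integrating and using (2.2), we obtain

$$0\le C\varepsilon n+C\log(4n)-\gamma\kappa n.$$

This is impossible if $\varepsilon<\gamma\kappa/(2C)$ and $n$ is large. Statement (A) follows, and with it the main result.

In particular, (2.1) gives the dimension of $f_p$ for every non-real $p\in\Omega$. Formula (1.3) holds outside the countable set $E$, and within the disc $|p-1/2|\le1/2$ it fails exactly on $E$.

## 3. Lévy and Heighway curves on a ring

On a ring of $N$ cells, the wavenumbers are multiples of $2\pi/N$. Besides $F_k$, consider the Heighway-type modes $P_k$ of [1], generated by $pz$ and $1-qz$ with $p=p(k)$.

*If $k/\pi$ is rational and $0<|k|<\pi/3$, neither $F_k$ nor $P_k$ has an exact overlap, and both curves have dimension*

$$d_\mathrm H=\min\Big\{2,\frac{\log2}{\log(2\cos k)}\Big\}. \tag{3.1}$$

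By (2.1), only the absence of overlaps needs proof. We have $1/p=1+\xi$, where $\xi=e^{-2\imath k}$ is a root of unity of some order $n\ge4$. An overlap consists of polynomial equations in $p$ with integer coefficients. It therefore persists when $\xi$ is replaced by any other primitive $n$th root of unity, even if the new maps are not contractions. We choose a conjugate at which the pieces separate, a device familiar from Tits's construction of free groups [13].

For $P_k$, choose the conjugate with wavenumber $\pi/n$. An overlap would make two edges coincide in a paperfolding polygon with unfolding angle $\pi-2\pi/n$. Akiyama, Kamiya and Wen [14] proved that these polygons have no self-intersections for angles between $99.3438^\circ$ and $180^\circ$, which covers $n\ge5$. At $90^\circ$ no edge is traversed twice [15], which covers $n=4$.

For $F_k$, overlaps are dense even at small wavenumbers, so we look among the expanding conjugates. Recall first that an overlap requires $p$ to be an algebraic integer, so that $1+\xi$ is a unit. This is false when the order of $-\xi$ is a prime power, which disposes of $n=4,6,8,10,14,18,22$.

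For the other orders, consider the inverses of $S_0$ and $S_1$,

$$T_0(z)=(1+\xi)z,\qquad T_1=MT_0M.$$

It suffices to find a non-empty set $R$ such that

$$M(R)=R,\qquad T_0(R)\subset R\cap\{\operatorname{Re}z<1/2\}. \tag{3.2}$$

Then $T_0(R)$ and $T_1(R)$ are disjoint subsets of $R$, and distinct words of equal length define distinct maps.

If $n\ne5$, there is a primitive root $\xi=-e^{\imath\phi}$ with $0<\phi\le\pi/6$. One takes $\phi=\pi/n$ for odd $n\ge7$, $\phi=2\pi/n$ for $n\ge12$ divisible by $4$, and $\phi=4\pi/n$ for $n\ge26$ congruent to $2$ modulo $4$. Then $1+\xi=a-\imath b$ with $0<a<1/7$ and $0<b\le1/2$, and

$$T_0(x+\imath y)=(ax+by)+\imath(ay-bx).$$

The rectangle $R=[-\frac23,\frac53]\times[-1,\frac12]$ is mapped into $[-\frac{25}{42},\frac{41}{84}]\times[-\frac{41}{42},\frac{17}{42}]$, so (3.2) holds.

If $n=5$, let $\zeta=e^{2\pi\imath/5}$ and choose $\xi=\zeta^{-2}$. With $g=2\cos(2\pi/5)<0.62$,

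$$T_0(z)=g\zeta^{-1}z,\qquad T_1(z)=g\zeta z-\zeta^2.$$

Consider the polygon defined by $\operatorname{Re}(\zeta^{-j}z)\le h_j$, with $j$ taken modulo $5$ and

$$(h_0,\dots,h_4)=(1.7,\ 0.8,\ 0.6,\ 0.9,\ 1.4).$$

The numbers $-\operatorname{Re}\zeta^{2-j}$ are at most $0.81,-0.3,-1,-0.3,0.81$ respectively. Hence

$$gh_{j+1}\le h_j,\qquad gh_{j-1}-\operatorname{Re}\zeta^{2-j}\le h_j$$

for all $j$. Both maps send the polygon into itself, so it contains their attractor $R$, which is symmetric under $M$. On $R$ we have $\operatorname{Re}T_0(z)\le gh_1<1/2$. This gives (3.2) and completes the proof of (3.1).

The other dyadic families of [1] need no arithmetic. The von Koch family, generated by $pz^*$ and $qz^*+p$, is treated with the triangle of vertices $0,1,p$. The family generated by $pz^*$ and $1-qz^*$, with $p=p(k)$, is treated with the triangle of vertices $0,1,p/(1-|p|^2)$. For non-real $p$, the triangle gives the open set condition when $|p|^2+|q|^2\le1$. Otherwise it is covered by its two images, and so lies in the attractor. Formula (1.3) therefore always holds for these two families.

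## 4. Hydrodynamic modes of $r$-adic processes

Consider an $r$-adic process with integer jumps $j_0,\dots,j_{r-1}$, not all equal, and put

$$\Lambda(k)=\sum_ie^{\imath kj_i},\qquad e_i=\frac{e^{\imath kj_i}}{\Lambda(k)},\qquad a_i=\sum_{l<i}e_l.$$

For each $i$, fix one of the forms

$$S_i(z)=a_i+e_iz^\sharp\qquad\text{or}\qquad S_i(z)=a_{i+1}-e_iz^\sharp. \tag{4.1}$$

At $k=0$ these restrict to maps $s_i$ of $[0,1]$ onto its $r$ equal subintervals. When $|\Lambda(k)|>1$, the mode is the continuous solution of $F\circ s_i=S_i\circ F$ with $F(0)=0$ and $F(1)=1$. This includes all seven families of modes in [1], each of which is irreducible at non-zero wavenumbers in its range, namely $|k|<\pi/3$ for $r=2$ and $|k|<\pi/2$ for $r=3$.

For any irreducible mode, equation (2.1) reads

$$d_\mathrm H(k)=\min\Big\{2,\ \lim_{n\to\infty}\frac{\log|L_n|}{n\log|\Lambda(k)|}\Big\}, \tag{4.2}$$

whereas $d_\mathrm S(k)=\log r/\log|\Lambda(k)|$. An overlap implies $S_v(1/2)=S_w(1/2)$. This is a rational equation in $e^{\imath k}$, with rational coefficients, which fails at $k=0$. Thus (1.3) holds for an irreducible mode whenever $e^{\imath k}$ is transcendental.

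*For the three triadic families of [1], formula (1.3) also holds at all but finitely many rational multiples of $\pi$ in $(0,\pi/2)$.* Put $\zeta=e^{\imath k}$ and $\Lambda=1+\zeta+\zeta^{-1}$. Up to complex conjugation of their values, the inverse maps are

$$\Lambda\zeta^{-1}z,\qquad \Lambda z-\zeta,\qquad \zeta(\Lambda z-\zeta-1).$$

As $\zeta\to e^{2\pi\imath/3}$, they tend to the distinct constants $0$, $-e^{\pm2\pi\imath/3}$ and $1$. For $\zeta$ in some arc about that point, they therefore send the disc $|z|\le2$ to disjoint subsets of itself. Every root of unity of sufficiently large order has a conjugate in this arc. Automorphisms of cyclotomic fields commute with complex conjugation, so the argument of section 3 excludes overlaps.

Since exceptional wavenumbers can accumulate at zero, the hydrodynamic limit needs a separate argument.

*For every family (4.1), there are $c,C>0$ such that, for all sufficiently small $k\ne0$,*

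$$0\le d_\mathrm S(k)-d_\mathrm H(k)\le Ce^{-c/|k|}. \tag{4.3}$$

For small $k$ we have $|re_i-1|\le C_0|k|$. The curve has diameter at most $2$, because $F$ tends uniformly to the identity. Let $n=\lfloor\log(3/2)/(C_0|k|)\rfloor$.

The increment of $F$ across an $r$-adic interval of length $r^{-n}$ is a product of $n$ factors $e_i$ or $e_i^*$. It therefore lies within $r^{-n}/2$ of $r^{-n}$, and the image of that interval has diameter at most $3r^{-n}$. If $y-x\ge16r^{-n}$, then $[x,y]$ consists of at least $14$ such intervals and at most two fragments, so

$$\operatorname{Re}\,(F(y)-F(x))\ge(7-6)r^{-n}>0. \tag{4.4}$$

Put $m=\lfloor n/2\rfloor-2$, and take all words of length $m$ except the two whose intervals contain $0$ or $1$. At $k=0$, their attractor $K_0$ lies in $[r^{-m},1-r^{-m}]$. Its pieces $s_w(K_0)$ are thus separated by at least $r^{-2m}\ge16r^{-n}$. By (4.4), the pieces $S_w(F(K_0))=F(s_w(K_0))$ of $F(K_0)$ are disjoint. The classical formula [5] gives

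$$d_\mathrm H(k)\ge\frac{\log(r^m-2)}{m\log|\Lambda(k)|}\ge d_\mathrm S(k)-Cr^{-m},$$

which proves (4.3).

Let $\mathcal D$ be the diffusion coefficient, that is, half the variance of the jumps. Since $\log|\Lambda(k)|=\log r-\mathcal Dk^2+O(k^4)$, the relation of [4],

$$d_\mathrm H(k)=1+\frac{\mathcal D}{\log r}\,k^2+O(k^4), \tag{4.5}$$

holds for the true Hausdorff dimension, with no wavenumber excluded.

*The bound (4.3) is sharp up to its constants.* For $F_k$ and $l=m\ge2$, equation (1.6) reads $2(2\cos k)^m\cos mk=1$. By the intermediate value theorem, it has a solution $k_m\in(\pi/(3m),\pi/(2m))$. The corresponding overlap has length $n=2m+2<\pi/k_m+2$, so

$$d_\mathrm S(k_m)-d_\mathrm H(k_m)\ge\frac{-\log(1-2^{-n})}{n\log(2\cos k_m)}\ge\frac{2^{-n}}n\ge e^{-C/k_m}.$$

## 5. Concluding remarks

The dimension of the curves of $r$-adic processes is obtained by counting distinct maps, where the similarity dimension counts words. For de Rham's curves the two counts differ on a dense set of parameters. The difference is absent from the dyadic modes of any finite ring, and is invisible at every order of the expansion in $k$.

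Irreducibility cannot simply be dropped from (2.1), as Example 1.2 of [6] shows. At parameters with exact overlaps, (2.1) gives the dimension as a limit, and no closed form is claimed. In particular, we have not decided whether $F_k$ has dimension $2$ at every such wavenumber in $(\pi/4,\pi/3)$, nor listed the finitely many possible triadic exceptions on a ring.

## Appendix. Homogeneous planar systems without overlaps

We prove the non-real case of (B). The strategy is that of [7, 8]: a bound on sums of independent copies yields fair two-point laws at many scales, and each of them produces a gain of entropy. Here it is carried out with Gaussian smoothing.

Let $\Gamma$ be an independent standard Gaussian vector in $\mathbb R^2$. For a bounded random vector $V$, let $I_V(t)$ be the mutual information between $V$ and $e^tV+\Gamma$, and let $J_V(t)$ be the Fisher information matrix of $e^tV+\Gamma$. We use the standard identities [16]

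$$D_V(t):=I_V'(t)=\mathbb E\big|\Gamma-\mathbb E[\Gamma\mid e^tV+\Gamma]\big|^2=2-\operatorname{tr}J_V(t).$$

The quantity $D_V$ is translation-invariant and concave in the law of $V$. If $V$ takes finitely many values, $\int_{\mathbb R}D_V$ is its Shannon entropy. Adding an independent vector decreases the Fisher matrix. In particular,

$$J_V(t-s)\le e^{2s}J_V(t),\qquad s\ge0. \tag{A.1}$$

Put $\chi=-\log|A|$ and $h=\log|B|$. Let $Y=\sum_{j\ge0}A^j\beta_j$, with $\beta_j$ independent and uniform on $B$. Write $Y=X_n+A^nY'$, where $X_n$ is the sum of the first $n$ terms.

Concavity gives $D_Y(t)\ge D_Y(t-\chi)$, so $\Phi(t)=\int_{t-\chi}^tD_Y$ increases to a limit $\alpha\chi$, and $I_Y(t)=\alpha t+o(t)$. The number $\alpha$ is at most the box dimension of the attractor, which equals its Hausdorff dimension [17]. Suppose, for a contradiction, that $\alpha<\min\{2,h/\chi\}$. Whenever $T-n\chi\to\infty$,

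$$\int_T^\infty[D_Y(t)-D_Y(t-n\chi)]\,dt=\sum_{j<n}[\alpha\chi-\Phi(T-j\chi)]=o(n). \tag{A.2}$$

**Non-degeneracy.** From $\Phi\le\alpha\chi$ and (A.1), we get $\operatorname{tr}J_Y(t)\ge e^{-2\chi}(2-\alpha)$ for all $t$. Let $U$ be the rotation $A/|A|$. The matrix $UJ_Y(t-\chi)U^{\mathsf T}-J_Y(t)$ is non-negative and has integrable trace. As $t\to\infty$, it is therefore $o(1)$ at some $t'\in[t-1,t]$.

If the quadratic form $J_Y(t)$ has value $\epsilon$ at a unit vector $e$, it follows from this and (A.1) that $J_Y(t'-\chi)$ has value $O(\epsilon)+o(1)$ at both $e$ and $U^{\mathsf T}e$. These vectors make a fixed angle different from $0$ and $\pi$, so the trace is also $O(\epsilon)+o(1)$. Hence $J_Y(t)\ge\eta\,\mathrm{Id}$ for some $\eta>0$ and all large $t$.

**Gain from two points.** Suppose that $J_V(t)\ge\eta\,\mathrm{Id}$, and let $\sigma$ be an independent fair sign. There are $c,u_0>0$, depending only on $\eta$, such that

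$$G:=D_{V+\sigma e^{-t}u}(t)-D_V(t)\ge c|u|^2,\qquad |u|\le u_0. \tag{A.3}$$

To see this, let $f$ be the density of $e^tV+\Gamma$, put $f_s=f(\cdot-su)$, and write $f_{\pm1}=\mu(1\pm\theta)$. Expanding the Fisher informations gives $G=\int\mu|\nabla\theta|^2/(1-\theta^2)$. Convexity of $(x,y)\mapsto x^2/y$ and a Gaussian integral give $\int f_s^2/\mu\le2e^{|u|^2}$ for $|s|\le1$. By Cauchy–Schwarz,

$$\tfrac14\|f_1-f_{-1}\|_1^2\le\int\theta^2\mu=\tfrac12\int_{-1}^1\!\Big(\int f_s\,u\cdot\nabla\theta\Big)ds\le|u|\sqrt{2e^{|u|^2}G}.$$

The score $\nabla f/f$ equals $-\mathbb E[\Gamma\mid e^tV+\Gamma]$. In any direction, its second moment is at least $\eta$ and its fourth moment is at most $3$. Hölder's inequality gives $\|u\cdot\nabla f\|_1\ge|u|\sqrt{\eta^3/3}$. The second derivatives of $f$ are bounded in $L^1$ by those of the Gaussian, so

$$\|f_1-f_{-1}\|_1\ge2|u|\sqrt{\eta^3/3}-C|u|^2.$$

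This proves (A.3).

**Supply of two-point laws.** Suppose that $D_{X_n}(t)\ge\epsilon$, where $0<\epsilon\le1$. Let $X_n'$ be a conditionally independent copy of $X_n$ given $e^tX_n+\Gamma$. The pair is exchangeable, so it represents the law of $X_n$ as a mixture of fair laws on two points $x\pm e^{-t}u$, where $u=e^t(X_n-X_n')/2$.

We have $\mathbb E|u|^2\ge\epsilon/2$. Also $\mathbb E|u|^4\le8$, since $u$ is half the difference of two standard Gaussian vectors. Truncation and Cauchy–Schwarz give

$$\mathbb P\big(\epsilon/8\le|u|^2\le64/\epsilon\big)\ge\epsilon^2/128. \tag{A.4}$$

Let $W$ be the sum of $m=\lceil128/\epsilon^2\rceil$ independent copies of $X_n$. With probability at least $1/2$, one of the $m$ pairs lies in the range (A.4). Conditioning on everything except its sign and using concavity gives $\int_{t-\ell}^{t+\ell}D_W\ge c_0$, where $\ell=\log(64/\epsilon)$ and $c_0>0$ is absolute.

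On the other hand, $W$ takes at most $(m+1)^{n|B|}$ values, so $\int D_W\le n|B|\log(m+1)$. Integration over $t$ shows that $\{t:D_{X_n}(t)\ge\epsilon\}$ has length at most $Cn\log^2(64/\epsilon)$. Summing this over the levels $\epsilon/2,\epsilon/4,\dots$ yields

$$\int_{\{D_{X_n}<\epsilon\}}D_{X_n}\,dt\le Cn\epsilon\log^2(64/\epsilon). \tag{A.5}$$

**Conclusion.** Choose $\chi'>\chi$ with $\alpha\chi'<h$, and put $T=n\chi'$. As there are no exact overlaps, $X_n$ has entropy $nh$. For some $\delta>0$ and all large $n$,

$$\int_T^\infty D_{X_n}=nh-I_{X_n}(T)\ge nh-I_Y(T)\ge\delta n.$$

Fix $\epsilon$ so that the right-hand side of (A.5) is at most $\delta n/2$. Since $D_{X_n}\le2$, the set of $t\ge T$ with $D_{X_n}(t)\ge\epsilon$ has length at least $\delta n/4$.

Fix $s$ with $8e^{-s}/\sqrt\epsilon\le u_0$. For each such $t$, use concavity and (A.4), and apply (A.3) to $V=A^nY'$ at $t-s$. This gives

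$$D_Y(t-s)-D_Y(t-s-n\chi)\ge c',$$

with $c'>0$ independent of $n$ and $t$. The integrand of (A.2) is non-negative, so this contradicts (A.2) with $T-s$ in place of $T$. Hence $\alpha\ge\min\{2,h/\chi\}$, and (1.5) supplies the matching upper bound.
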